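\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lm}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bup}{\lceil \frac r2\rceil}
\newcommand{\bdown}{\lfloor \frac r2\rfloor}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\begin{center}
{\LARGE Odd ears and exact connectivity thresholds
\medskip\\
for matching extension in regular graphs}
\bigskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be an $r$-regular graph of even order, $r\ge3$, and let $M$ be a matching of size $m\ge2$ in $G$.
In 2025, Fujisawa proved that, under a distance condition, $M$ extends to a perfect matching if $G$ is cyclically $(mr-m+1)$-edge-connected and $V(M)$ has $mr-\bup+1$ edge-disjoint odd ears.
We strengthen this sufficient condition to a characterization.
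Let $q=3$ for odd $r$ and $q=2$ for even $r$, and suppose that no edge cut of size at most $r+2\lfloor (mr-m-r)/q\rfloor$ separates two odd cycles.
Then $M$ extends if and only if $V(M)$ has $mr$ odd ears, where the ears may be walks and only the edges in odd positions have to be distinct.
No distance condition is needed, and for odd $r$ the connectivity is asymptotically two thirds of Fujisawa's.
More generally, for every number of ears and every $t$, we determine the least cyclic edge-connectivity which forces a distance $3$ matching to lie in a matching missing fewer than $2t$ vertices.
\end{abstract}

\section{Introduction}
\label{intro}

Graphs are finite and simple unless they are called multigraphs.
For $Z\subseteq V(G)$, let $\partial(Z)$ be the number of edges with exactly one end in $Z$.
The \textit{cyclic edge-connectivity} $\lambda_c(G)$ is the least value of $\partial(Z)$ such that each of $G[Z]$ and $G-Z$ contains a cycle.
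Requiring one of the two cycles to be odd defines $\lambda_{oc}(G)$, and requiring both to be odd defines $\lambda_{oo}(G)$.
The value is $\infty$ when no such $Z$ exists. Thus
\[
\lambda_c(G)\le\lambda_{oc}(G)\le\lambda_{oo}(G).
\]
A matching \textit{extends} if some perfect matching contains it.
It is a \textit{distance $d$ matching} if every path between two of its edges has length at least $d$.
\medskip

In regular bipartite graphs, large cyclic edge-connectivity makes well separated edges extend.
The first case of the next theorem is due to Plummer \cite{Pl}.
The second is due to Aldred, Jackson and Plummer \cite{AJP}, following work of Aldred and Jackson \cite{AJ} on cubic graphs.

\begin{thm}[\cite{Pl,AJP}]
\label{bip}
Let $r\ge3$, let $G$ be an $r$-regular bipartite graph with $\lambda_c(G)\ge mr-r+1$, and let $M$ be a matching of size $m$ in $G$.
If $m\le r-1$, or if $M$ is a distance $3$ matching, then $M$ extends.
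\end{thm}

For non-bipartite graphs, connectivity and distance alone do not suffice, and Fujisawa \cite{F} found a further hypothesis that does.
An \textit{odd ear} of $U\subseteq V(G)$ is a path of odd length which meets $U$ exactly in its two ends, or an odd cycle which meets $U$ in exactly one vertex.
Put $\theta=1$ if $m$ and $r$ are both even, and $\theta=0$ otherwise.

\begin{thm}[Fujisawa {\cite[Theorem 8]{F}}]
\label{Fu}
Let $m\ge2$ and $r\ge3$, let $G$ be an $r$-regular graph of even order, and let $M$ be a matching of size $m$ in $G$.
When $m\ge r$, suppose that every vertex outside $V(M)$ has at most $r-2$ neighbors in $V(M)$.
Then $M$ extends in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $V(M)$ has $mr-\bup+1$ edge-disjoint odd ears and $\lambda_c(G)\ge mr-m+\theta$;
\item[\textup{(ii)}] $V(M)$ has $mr-r+1$ edge-disjoint odd ears and $\lambda_{oc}(G)\ge(2m-1)(r-1)$.
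\end{itemize}
\end{thm}

These ear conditions are far from necessary.
However large $\lambda_c(G)$ is, a matching may extend while $V(M)$ has at most $2m$ edge-disjoint odd ears (Section \ref{few}).
We therefore relax the disjointness.
An \textit{odd ear walk} of $U$ is a walk $v_0e_1v_1\ldots e_\ell v_\ell$ such that $\ell$ is odd, $v_0,v_\ell\in U$ and $v_1,\ldots,v_{\ell-1}\notin U$.
We call $e_1,e_3,\ldots,e_\ell$ its \textit{odd edges}.
A family of odd ear walks is an \textit{ear system} if no edge occurs twice as an odd edge, whether in one walk or in two.
The edges in even positions are unrestricted.
Let $\eps(M)$ be the largest size of an ear system of $V(M)$.
Edge-disjoint odd ears form an ear system, and $m\le\eps(M)\le mr$ when $G$ is $r$-regular and $|M|=m$.
Our first result is a necessary and sufficient condition.

\begin{thm}
\label{iff}
Let $m\ge2$ and $r\ge3$, and let $q=3$ if $r$ is odd and $q=2$ if $r$ is even.
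Let $G$ be an $r$-regular graph of even order with
\[
\lambda_{oo}(G)\ge r+1+2\left\lfloor\frac{mr-m-r}{q}\right\rfloor .
\]
Then a matching $M$ of size $m$ in $G$ extends if and only if $\eps(M)=mr$.
\end{thm}

For even $r$ this bound equals $mr-m+\theta$.
For odd $r$ it grows like $\frac23m(r-1)$, which improves on Theorem \ref{Fu} even when the $mr$ ears are edge-disjoint.
In cubic graphs, for example, $2m$ is replaced by $2\lfloor 2m/3\rfloor+2$.
There is no conflict with the examples in \cite{F} that show the sharpness of $mr-m+\theta$, because for odd $r$ they have only $mr-1$ ears.
\medskip

An earlier characterization follows from a theorem of Luko\v{t}ka and Rollov\'a \cite{LR}.
Let $G$ be $r$-regular of even order, let $X$ be a set of at least $r-1$ edges, and suppose that $\lambda_c(G)\ge2|X|-r+1$.
They showed that $G-X$ has a perfect matching unless it has an independent set with more than half of the vertices, or repeated deletion of a leaf with its neighbor creates an isolated vertex.
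To force $m$ distant edges one forbids $m(r-1)$ others, so this requires $\lambda_c(G)\ge(2m-1)(r-1)$.
For large $m$, the bound in Theorem \ref{iff} is about a half of this if $r$ is even, and a third if $r$ is odd.
\medskip

We call an independent set $I\subseteq V(G)\setminus V(M)$ \textit{deficient} if $|N(I)\setminus V(M)|<|I|$, where $N(I)$ is the neighborhood of $I$ in $G$.
We say that $M$ is \textit{blocked} if $I\cup N(I)$ induces a forest for some deficient set $I$.
A blocked matching clearly does not extend.
Distance $3$ matchings and the matchings in Theorem \ref{Fu} are never blocked (Lemma \ref{unblocked}), so our second result contains Theorem \ref{Fu}.

\begin{thm}
\label{suff}
Let $m\ge2$ and $r\ge3$, let $G$ be an $r$-regular graph of even order, and let $M$ be a matching of size $m$ in $G$.
Then $M$ extends in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $\eps(M)\ge mr-\bup+1$ and $\lambda_{oo}(G)\ge mr-m+\theta$;
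\item[\textup{(ii)}] $\eps(M)\ge mr-r+1$, $\lambda_{oc}(G)\ge(2m-1)(r-1)$ and $M$ is not blocked.
\end{itemize}
\end{thm}

At the connectivity in (i) there is also a criterion which does not mention ears.
It is in the spirit of the result of Fulkerson, Hoffman and McAndrew \cite{FHM} that a Hall-type condition suffices in graphs whose odd cycles are pairwise close.

\begin{thm}
\label{hall}
Let $m\ge2$ and $r\ge3$, and let $G$ be an $r$-regular graph of even order with $\lambda_{oo}(G)\ge mr-m+\theta$.
Then a matching of size $m$ in $G$ extends if and only if it has no deficient set.
\end{thm}

The connectivity bounds above are values of a single function, which gives the exact answer for every number $k$ of ears and for matchings that need not be perfect.
For integers $r\ge3$, $m\ge1$, $t\ge1$ and $m\le k\le mr$, put
\begin{equation}
\label{par}
\beta=mr-m-tr,\qquad
q=\left\lceil\frac{k-(m-t)r}{\lfloor r/2\rfloor}\right\rceil,\qquad
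\Lambda=\max\left\{r-1,\ r+1+2\left\lfloor\frac{\beta}{q}\right\rfloor\right\},
\end{equation}
where $\Lambda$ is defined only when $q\ge1$.

\begin{thm}
\label{exact}
Let $r,m,t,k$ be as above and let $d\ge3$.
Consider the following property of an integer $\lambda$:
whenever $G$ is an $r$-regular graph of even order with $\lambda_c(G)\ge\lambda$, and $M$ is a distance $d$ matching of size $m$ such that $V(M)$ has $k$ edge-disjoint odd ears, some matching containing $M$ misses fewer than $2t$ vertices.

If $q\ge1$, then the least integer with this property is $\Lambda$.
If $q\le0$, then no integer has this property.
The same holds when the ear condition is replaced by $\eps(M)\ge k$.
\end{thm}

In particular, the connectivity bounds in Theorems \ref{iff} and \ref{suff} are best possible for all $m$ and $r$, even if they are imposed on $\lambda_c(G)$ and the edges of $M$ are far apart.
\medskip

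Section \ref{Proof} proves Theorems \ref{iff}--\ref{hall} and the upper bound in Theorem \ref{exact}.
Section \ref{relation} relates them to Theorems \ref{bip} and \ref{Fu}, and Section \ref{sharpness} proves the lower bound.
We use two known results.
The first is part of the Gallai--Edmonds theorem (see \cite{LP}): if a maximum matching of a graph $H$ misses $n$ vertices, then for some $S\subseteq V(H)$ the graph $H-S$ has exactly $|S|+n$ odd components, and all of them are factor-critical.
Here a graph is \textit{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.
Such a graph is a single vertex or contains an odd cycle.
The second is that for all $r\ge3$ and $n$ there is an $r$-regular bipartite graph whose girth and cyclic edge-connectivity are both at least $n$ (Lou and Holton \cite{LH}; see also \cite[Section 1]{F}).

\section{Proof of Theorems \ref{iff}, \ref{suff} and \ref{hall}}
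\label{Proof}

We first identify what $\eps(M)$ measures.
An \textit{$r$-matching} of a graph $H$ is a multigraph $H'$ on $V(H)$ with maximum degree at most $r$, each of whose edges is a copy of an edge of $H$.
Its \textit{deficiency} is $\sum_{v}(r-d_{H'}(v))$.
Let $\df_r(H)$ be the least deficiency of an $r$-matching of $H$.
The next lemma uses the standard technique of alternating trails.

\begin{lm}
\label{switch}
If $G$ is $r$-regular and $M$ is a matching of size $m$ in $G$, then
\[
\eps(M)=mr-\tfrac12\df_r(G-V(M)).
\]
In particular, if $M$ extends, then $\eps(M)=mr$.
\end{lm}

\begin{proof}
Let $U=V(M)$ and $H=G-U$.
Take an ear system of $U$ with $k$ walks.
Delete its odd edges from $G$, and for each even position in each walk add a new copy of the edge in that position.
Whenever a walk passes through a vertex outside $U$, that vertex loses one edge and gains one, so its degree stays $r$.
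Each walk lowers the degree sum of $U$ by two, so this sum becomes $2mr-2k$.
Deleting $U$ now leaves an $r$-matching of $H$ with deficiency at most $2mr-2k$.
Hence $\df_r(H)\le2mr-2\eps(M)$.

Conversely, let $H'$ be an $r$-matching of $H$.
Its deficiency is an even number $2j$, since $r|V(H)|$ is even.
Color the edges of $G$ red, and add the edges of $H'$ as new blue edges.
At each vertex of $H$, pair the incident blue edges with distinct incident red edges.
These pairs link all the edges into edge-disjoint alternating trails.
The edge ends left unpaired are all red; $2mr$ of them lie in $U$ and $2j$ lie outside $U$.
So $mr+j$ of the trails run between unpaired ends, and at least $mr-j$ of these begin and end in $U$.
Such a trail has no internal vertex in $U$, because no pairs were made there.
It has odd length, and its odd edges are its red edges.
Read as walks in $G$, these trails form an ear system, and thus $\eps(M)\ge mr-j$.

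Finally, $r$ copies of a perfect matching of $H$ form an $r$-matching with deficiency $0$.
\end{proof}

Lemma \ref{switch} also shows that $\eps(M)$ can be computed in polynomial time by a $b$-matching algorithm.
All our sufficient conditions involving ears come from the following statement.

\begin{thm}
\label{main}
Let $r\ge3$, $m\ge1$, $t\ge1$ and $m\le k\le mr$, and define $\beta$, $q$ and $\Lambda$ by \eqref{par}.
Let $G$ be an $r$-regular graph of even order, and let $M$ be a matching of size $m$ in $G$ with $\eps(M)\ge k$.
Suppose that
\begin{itemize}
\item[\textup{(i)}] $q\ge2$ and $\lambda_{oo}(G)\ge\Lambda$, or
\item[\textup{(ii)}] $q=1$, $\lambda_{oc}(G)\ge\Lambda$ and $M$ is not blocked.
\end{itemize}
Then some matching containing $M$ misses fewer than $2t$ vertices.
\end{thm}

\noindent\textit{Proof.}\quad
Let $U=V(M)$ and $H=G-U$, and assume that every matching of $H$ misses at least $2t$ vertices.
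Take $S\subseteq V(H)$ as in the Gallai--Edmonds theorem.
Let $I$ be the set of isolated vertices of $H-S$, and let $D_1,\ldots,D_p$ be the vertex sets of the other odd components.
Each $G[D_i]$ contains an odd cycle, and
\begin{equation}
\label{tutte}
|I|+p-|S|\ge2t.
\end{equation}
We show that the ears force $p$ to be large, and that some $D_i$ must then have a small boundary.
The first count is the easy half of Tutte's condition for $b$-matchings.
The second is the usual edge count for regular graphs, as in \cite{F,LR}.

\begin{claim}
\label{many}
$p\ge q$.
\end{claim}

\begin{proof}
By Lemma \ref{switch}, $H$ has an $r$-matching $H'$ with deficiency at most $2(mr-k)$.
For the vertex set $D$ of an odd component of $H-S$, let
\[
f(D)=r|D|-2|E(H'[D])|.
\]
This is the number of edges of $H'$ between $D$ and $S$, plus $\sum_{v\in D}(r-d_{H'}(v))$.
Hence $f(D)\ge0$ and $\sum_Df(D)\le r|S|+2(mr-k)$.
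If $|D|=1$, then $f(D)=r$.
In every case $f(D)\equiv r\pmod2$, and so $f(D)\ge r-2\bdown$.
Therefore
\[
r|I|+\left(r-2\bdown\right)p\le r|S|+2(mr-k).
\]
Together with \eqref{tutte} this gives $2tr\le2\bdown p+2(mr-k)$, that is, $\bdown p\ge k-(m-t)r$.
\end{proof}

\begin{claim}
\label{small}
$\partial(D_i)<\Lambda$ for some $i$.
\end{claim}

\begin{proof}
As $|D_i|$ is odd, we can write $\partial(D_i)=r+2a_i$ with $a_i$ an integer.
Every edge of $G$ that leaves a component of $H-S$ ends in $S\cup U$, and $U$ spans the $m$ edges of $M$.
Thus
\[
r|I|+\sum_{i=1}^p(r+2a_i)\le r|S|+2m(r-1),
\]
and \eqref{tutte} yields $\sum_ia_i\le\beta$.
If $\beta<0$, then some $a_i\le-1$, and $\partial(D_i)\le r-2$.
If $\beta\ge0$, then $p\ge q\ge1$ shows that some $a_i\le\lfloor\beta/q\rfloor$, and $\partial(D_i)\le r+2\lfloor\beta/q\rfloor$.
\end{proof}

If $p\ge2$, the cut in Claim \ref{small} separates two odd cycles.
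Then $\lambda_{oc}(G)\le\lambda_{oo}(G)<\Lambda$, contrary to both (i) and (ii).
So $p=q=1$, and (ii) holds.
Now \eqref{tutte} gives $|I|>|S|$.
Since $N(I)\subseteq S\cup U$, the set $I$ is deficient.
As $M$ is not blocked, $G[I\cup N(I)]$ contains a cycle, and this cycle avoids $D_1$.
Hence $\lambda_{oc}(G)\le\partial(D_1)<\Lambda$, a contradiction.
\qed
\medskip

\begin{proof}[Proof of Theorems \ref{iff} and \ref{suff}]
Apply Theorem \ref{main} with $t=1$.
Since $G$ has even order, its conclusion says that $M$ extends.
Here $\beta=(m-1)(r-1)-1$ is positive, and it is even exactly when $m$ and $r$ are both even.
So \eqref{par} gives the following values.
\[
\begin{array}{l|c|l}
k&q&\Lambda\\ \hline
mr-r+1&1&(2m-1)(r-1)\\
mr-\bup+1&2&mr-m+\theta\\
mr\ \ (r\mbox{ even})&2&r+1+2\lfloor\beta/2\rfloor=mr-m+\theta\\
mr\ \ (r\mbox{ odd})&3&r+1+2\lfloor\beta/3\rfloor
\end{array}
\]
The first two rows give Theorem \ref{suff}.
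The last two give the sufficiency in Theorem \ref{iff}, and Lemma \ref{switch} gives the necessity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
A matching with a deficient set does not extend.
Suppose that $M$ has no deficient set and does not extend.
Define $S$, $I$ and $D_1,\ldots,D_p$ as above, with $t=1$.
Then $|I|\le|S|$, so $p\ge2$ by \eqref{tutte}.
The proof of Claim \ref{small}, with $q=2$, gives an index $i$ with $\partial(D_i)<mr-m+\theta$.
This cut separates two odd cycles, a contradiction.
\end{proof}

\section{Relationship with the previous results}
\label{relation}

The following lemma shows that Theorem \ref{suff} implies Theorem \ref{Fu}, and that Theorem \ref{main} implies the upper bound in Theorem \ref{exact}.

\begin{lm}
\label{unblocked}
Let $r\ge3$ and let $M$ be a matching of size $m$ in an $r$-regular graph $G$.
Then $M$ is not blocked in each of the following cases:
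\begin{itemize}
\item[\textup{(a)}] $M$ is a distance $3$ matching;
\item[\textup{(b)}] every vertex outside $V(M)$ has at most $r-2$ neighbors in $V(M)$;
\item[\textup{(c)}] $m\le r-1$.
\end{itemize}
\end{lm}

\begin{proof}
Suppose that $I$ is deficient and $F=G[I\cup N(I)]$ is a forest.
Let $S=N(I)\setminus V(M)$.
At most $|I|+|S|-1\le2|I|-2$ edges join $I$ to $S$.
Hence either some vertex of $I$ has $r$ neighbors in $V(M)$, or two vertices of $I$ have $r-1$ neighbors in $V(M)$ each.
This excludes (b).
Since $F$ has no triangle, the neighbors in $V(M)$ of a vertex of $I$ lie on distinct edges of $M$.
As $r-1\ge2$, this excludes (a).
In case (c), it forces $m=r-1\ge2$, and two vertices of $I$ have a neighbor on every edge of $M$.
Two edges of $M$ then give two different paths in $F$ between these vertices, which is impossible.
\end{proof}

Theorem \ref{Fu} does not cover all of Theorem \ref{bip}: in a cubic bipartite graph, a distance $3$ or $4$ matching may have too few edge-disjoint odd ears \cite[Section 3]{F}.
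No such exception arises for $\eps(M)$, as the familiar argument with Hall's theorem shows.

\begin{lm}
\label{biplm}
Let $G$ be an $r$-regular bipartite graph with $\lambda_c(G)\ge mr-r+1$, and let $M$ be a matching of size $m$ which is not blocked.
Then $M$ has no deficient set. Consequently $M$ extends and $\eps(M)=mr$.
\end{lm}

\begin{proof}
Let $(B,W)$ be a bipartition of $G$, so that $|B|=|W|$, and let $U=V(M)$.
Suppose that $I$ is deficient.
Then so is $I\cap B$ or $I\cap W$, and we may assume that $I\subseteq W$.
The set $I'=B\setminus(N(I)\cup U)$ satisfies $N(I')\subseteq W\setminus I$, and hence
\[
|I'|=|B|-m-|N(I)\setminus U|>|W|-m-|I|\ge|N(I')\setminus U|.
\]
So $I'$ is deficient too.
The sets $I\cup N(I)$ and $I'\cup N(I')$ are disjoint, and neither induces a forest.
Therefore
$\lambda_c(G)\le\partial(I\cup N(I))=r(|N(I)|-|I|)\le r(m-1)$,
a contradiction.
The last assertion follows from Hall's theorem and Lemma \ref{switch}.
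\end{proof}

Bipartite graphs have $\lambda_{oo}=\infty$.
By Lemmas \ref{unblocked} and \ref{biplm}, every instance of Theorem \ref{bip} with $m\ge2$ therefore meets the conditions of Theorems \ref{iff}, \ref{suff} and \ref{hall}.
We also obtain a non-bipartite form of Theorem \ref{bip} without ears, in terms of the bipartite double cover $G\times K_2$.

\begin{cor}
Let $2m\ge r\ge3$, and let $G$ be an $r$-regular graph of even order with $\lambda_c(G\times K_2)\ge2mr-r+1$.
Let $M$ be a matching of size $m$ such that every vertex outside $V(M)$ has at most $r-2$ neighbors in $V(M)$.
Then $M$ extends.
\end{cor}

\begin{proof}
The lift of $M$ to $G\times K_2$ has $2m$ edges and satisfies (b) of Lemma \ref{unblocked}, so it extends by Lemma \ref{biplm}.
Thus $(G-V(M))\times K_2$ has a perfect matching, and $M$ has no deficient set.
A cut of $G$ separating two cycles lifts to a cut of twice the size separating two cycles.
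Hence $2\lambda_{oo}(G)\ge2mr-r+1>2(mr-m)$, and Theorem \ref{hall} applies.
\end{proof}

\section{Sharpness}
\label{sharpness}

We now prove the lower bound in Theorem \ref{exact}.
As in \cite[Section 4]{F}, the building blocks are obtained by deleting distant edges of a shortest cycle from a highly connected bipartite graph.
Attaching all the blocks to a central one lets a single construction serve for all parameters.

\subsection{The construction}

Let $r,m,t,k,d$ be as in Theorem \ref{exact}, and let $L=\Lambda-1$ if $q\ge1$.
If $q\le0$, let $L$ be any positive integer.
We construct an $r$-regular graph $G$ of even order with $\lambda_c(G)\ge L$, and a distance $d$ matching $M$ of size $m$, such that $V(M)$ has $k$ edge-disjoint odd ears and every matching containing $M$ misses at least $2t$ vertices.
\medskip

Since $k\ge m$, we have $k-(m-t)r\ge-\beta$, so $\beta<0$ implies $q\ge1$.
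Choose $p$ and integers $a_1,\ldots,a_p$ as follows.
\begin{itemize}
\item If $q\ge1$ and $\beta\ge0$, let $p=q$ and $a_i\in\{\lfloor\beta/q\rfloor,\lceil\beta/q\rceil\}$ with $\sum_ia_i=\beta$.
\item If $\beta<0$, let $p=\max\{q,-\beta\}$ and $a_i\in\{-1,0\}$ with $\sum_ia_i=\beta$.
\item If $q\le0$, let $p=0$.
\end{itemize}
Then $p\ge q$, and $r+2a_i\ge L$ for every $i$.
Put
\[
c=pr+2\beta,\qquad h=p\bdown+\beta,\qquad
\ell_0=2m(r-1)+pr=c+2tr,
\]
and $\ell_i=r+a_i$ for $1\le i\le p$.
Note that $0\le2h\le c$ and $\bup\le\ell_i\le\ell_0$.
Let $R=L+\ell_0$, and let $K$ be an even integer with
\[
K>\max\{d,\ r,\ 2R,\ (p+1)R+2m+2p+2t\}.
\]

Let $\Gamma$ be an $r$-regular bipartite graph with partite sets $X$ and $Y$ whose girth and cyclic edge-connectivity are at least $K\ell_0$.
Let $C$ be a shortest cycle of $\Gamma$.
For $1\le\ell\le\ell_0$, delete $\ell$ edges of $C$ so that $C$ falls into $\ell$ paths, each of even order at least $K$.
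Call the resulting graph $A(\ell)$, the paths its \textit{segments}, and their ends its \textit{ports}.
The ports have degree $r-1$, and the other vertices have degree $r$.
Each segment has odd length and joins a port in $X$ to a port in $Y$.
Moreover,
\begin{itemize}
\item[(A)] any two ports are at distance at least $K-1$ in $A(\ell)$.
\end{itemize}
For the two ends of a deleted edge, this follows from the girth.
For any other pair, both arcs of $C$ between them contain a segment, and distances along a shortest cycle equal distances in $\Gamma$.
\medskip

Take disjoint \textit{blocks} $A_0,\ldots,A_p$, where $A_i$ is a copy of $A(\ell_i)$.
Let $X_0,Y_0$ be the partite sets of $A_0$, and let $x_j\in X_0$ and $y_j\in Y_0$ be the ends of its $j$th segment.
We form $G$ by the following steps, in which every port receives exactly one new edge.
\begin{itemize}
\item[(a)] Add a matching $M$ on $2m$ new vertices, and join each of them to $r-1$ of the ports $x_1,\ldots,x_{2m(r-1)}$.
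\item[(b)] Add a set $S^+$ of $p$ vertices, each joined to $r$ of the other $pr$ ports $x_j$.
Add a set $I^+$ of $2t$ vertices, each joined to $r$ of the ports $y_{c+1},\ldots,y_{\ell_0}$.
\item[(c)] For $1\le i\le p$, add a vertex $z_i$.
Join it to both ends of $\bdown$ segments of $A_i$ and, if $r$ is odd, to one end of one more segment.
Now $A_i$ has $r+2a_i$ unused ports, and $\bdown+a_i$ of its segments have both ends unused.
\item[(d)] If $p\ge1$, list the $c$ unused ports of $A_1,\ldots,A_p$ as $u_1,\ldots,u_c$ so that $u_{2j-1}$ and $u_{2j}$ are the ends of a segment for $1\le j\le h$.
Add the edges $u_jy_j$ for $1\le j\le c$.
If $p=0$, then $c=2h$, and we add the edges $y_{2j-1}y_{2j}$ for $1\le j\le h$.
\end{itemize}
The graph $G$ is simple and $r$-regular.
Its order is even, because the blocks have even order and $2m+2p+2t$ vertices were added.

\subsection{Sharpness of the bound $\Lambda$}
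\label{verify}

Let $S=Y_0\cup S^+$.
In $G-V(M)-S$, every vertex of $X_0\cup I^+$ is isolated, and each of the $p$ odd sets $V(A_i)\cup\{z_i\}$ is a union of components.
So there are at least $|X_0|+2t+p=|S|+2t$ odd components, and every matching containing $M$ misses at least $2t$ vertices.
\medskip

Next we find the ears. Let $1\le j\le\min\{h,m(r-1)\}$.
By (d), $y_{2j-1}$ and $y_{2j}$ are joined by a path of odd length, which is either one edge or a segment with an edge added at each end.
Extend it along segments of $A_0$ to $x_{2j-1}$ and $x_{2j}$, and then by the edges from these ports to $V(M)$.
The result is an odd ear of $V(M)$.
These ears and the edges of $M$ are pairwise edge-disjoint, and their number is $\min\{h+m,mr\}$.
This is at least $k$, since
\[
h+m=p\bdown+(m-t)r\ge q\bdown+(m-t)r\ge k.
\]

The edges added in (a)--(d) form a forest in which every port is a leaf and distinct edges of $M$ lie in distinct components.
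Hence a path between two edges of $M$, or a cycle not contained in a block, includes a path within a block between two different ports.
By (A), $M$ is a distance $d$ matching and $G$ has girth at least $K$.
\medskip

It remains to show that $\lambda_c(G)\ge L$.
Suppose that $V(G)$ is colored with two colors so that each color class contains a cycle and fewer than $L$ edges are bichromatic.
The coloring of a block $A_i$ is a coloring of $\Gamma$ with fewer than $L+\ell_0=R$ bichromatic edges.
As $R\le\lambda_c(\Gamma)$, one of its classes, say $T_i$, induces a forest in $\Gamma$ (possibly empty).
At least $(r-2)|T_i|$ edges of $\Gamma$ leave $T_i$, and so $|T_i|<R$.
Call the other color the \textit{main color} of $A_i$.

If all blocks had the same main color, the other color class would have fewer than $(p+1)R+2m+2p+2t<K$ vertices and could not contain a cycle.
So some $A_i$ with $i\ge1$ has a main color different from that of $A_0$.
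There are $r+2a_i\ge L$ edges between $A_0$ and $A_i$.
Extend each of them along the segments at its two ends to a path with $R$ vertices in each of the two blocks.
These paths are disjoint, because $K>2R$.
Each contains a vertex of $A_0-T_0$ and a vertex of $A_i-T_i$, and hence a bichromatic edge.
This gives $L$ bichromatic edges, a contradiction.

Since $k$ edge-disjoint odd ears give $\eps(M)\ge k$, both versions of Theorem \ref{exact} are proved.
\qed

\subsection{Extendable matchings with few edge-disjoint odd ears}
\label{few}

Let $L$ and $d$ be arbitrary, put $\ell_0=2m$ and $p=t=0$, and choose $R$, $K$ and $\Gamma$ as above.
Let $G$ be obtained from $A(2m)$ by adding the matchings
\[
M=\{x_{2j-1}x_{2j}\mid1\le j\le m\}\quad\mbox{and}\quad M'=\{y_{2j-1}y_{2j}\mid1\le j\le m\}.
\]
The arguments of Section \ref{verify} show that $M$ is a distance $d$ matching and that $\lambda_c(G)\ge L$.
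The $2m$ edges deleted from $\Gamma$ form a distance $3$ matching of $\Gamma$, and $\lambda_c(\Gamma)\ge2mK>2mr$.
By Theorem \ref{bip}, they lie in a perfect matching of $\Gamma$.
Replacing them by $M\cup M'$ shows that $M$ extends in $G$, and so $\eps(M)=mr$.
On the other hand, $V(M)$ lies in one partite set of $A(2m)$, so every odd ear of $V(M)$ uses an edge of $M\cup M'$.
Thus at most $2m$ odd ears are pairwise edge-disjoint, and Theorem \ref{iff} would be false with edge-disjoint ears in place of ear systems.

\section{Conclusion}

Once only their odd edges are required to be distinct, odd ears measure exactly the deficiency of an optimal $r$-matching of $G-V(M)$.
This turns Fujisawa's sufficient condition into a characterization (Theorem \ref{iff}).
It also gives the exact trade-off between the number of ears, the cyclic edge-connectivity and the number of missed vertices (Theorem \ref{exact}).
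For perfect matchings, the two bounds of Theorem \ref{Fu} are the cases $q=1$ and $q=2$ of \eqref{par}, and odd degrees admit the further case $q=3$.
\medskip

We have not decided whether the $mr$ walks in Theorem \ref{iff} can always be chosen to be paths or cycles.
They can if $G$ is $r$-edge-colorable.
Indeed, if $M^*$ is a perfect matching containing $M$, then the union of $M^*\setminus M$ with any color class contains $m$ disjoint odd ears of $V(M)$ whose odd edges lie in that class.

\end{document}
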